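\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}

\title{Internal and external bisections via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a red-blue colouring of a graph, a vertex is \emph{internal} if at least half of its neighbours share its colour, and \emph{external} if at least half of them do not. Anastos, Cooley, Kang and Kwan proved that every $n$-vertex graph of bounded degree has a bisection in which all but $o(n)$ vertices are internal, and a bisection in which all but $o(n)$ vertices are external.

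We reduce the number of exceptional vertices to $O(\sqrt n)$ in both cases. For the external problem the exponent $1/2$ is best possible: for every $\eps>0$ we construct bounded-degree graphs in which every bisection has at least $n^{1/2-\eps}$ exceptional vertices. We also show that if the two colour classes need only have size at least $0.49n$, then a bounded number of exceptional vertices suffices. The upper bounds come from running local search on a whole sphere of initial colourings at once.
\end{abstract}

\maketitle

\section{Introduction}

Colour the vertices of a finite graph red and blue so that as many edges as possible have ends of different colours. Then every vertex is \emph{external}, meaning that at least half of its neighbours have the other colour. If we minimise the number of such edges instead, every vertex is \emph{internal}, meaning that at least half of its neighbours have its own colour. Neither argument controls the sizes of the colour classes, and the second may use only one colour. In this paper we ask how many vertices must be sacrificed to make the classes equal, or nearly equal, in size.

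\subsection{Internal partitions}

Stiebitz~\cite{Sti} showed that both colours can be used if each vertex is allowed one more neighbour of the other colour than of its own. DeVos~\cite{DeV} and Ban and Linial~\cite{BL} proposed that for large regular graphs this allowance is unnecessary. Their \emph{internal partition conjecture} says that, for fixed $d$, every sufficiently large $d$-regular graph has a colouring that uses both colours and makes every vertex internal. It has been verified for $d\le 4$ by Shafique and Dutton~\cite{SD}, for $d=6$ by Ban and Linial~\cite{BL}, and for $d\in\{5,8\}$ by Lin and Zeng~\cite{LZ}.

\subsection{Bisections}

The \emph{imbalance} of a colouring is the absolute difference between the numbers of red and blue vertices. A \emph{bisection} is a colouring with imbalance at most one. Cliques show that we cannot always make every vertex of a bisection internal, and stars do the same for external vertices.

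One response is to ask less of each vertex. A conjecture of Bollob\'as and Scott~\cite{BS} of this kind was disproved by Ji, Ma, Yan and Yu~\cite{JMYY}, and for regular graphs by Shapko, Yurov, Iarochkin, Mamleev and Solganik~\cite{SYIMS}. On the positive side, Ma and Wu~\cite{MW} found bisections that give every vertex roughly a quarter of its neighbours on the desired side.

Another response is to keep the requirement and excuse a few vertices from it. For random graphs this was done in~\cite{FKNSS,DGZ}, and for $\mathbb G(n,1/2)$ the exceptions were later removed~\cite{MSS}. For arbitrary bounded-degree graphs, the best result we know of is due to Anastos, Cooley, Kang and Kwan.

\begin{theorem}[{\cite[Theorem~1.4]{ACKK}}]\label{thm:ACKK}
Fix $d\in\mathbb N$ and $\eps>0$, and let $n$ be sufficiently large. Every $n$-vertex graph with maximum degree at most $d$ has a bisection with at most $\eps n$ non-internal vertices, and a bisection with at most $\eps n$ non-external vertices.
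\end{theorem}

Their proof analyses a random recolouring process. It needs $n$ to be exponential in $1/\eps$, so it leaves $O_d(n/\log n)$ exceptional vertices.

\subsection{Results}

We first improve this bound to $O_d(\sqrt n)$.

\begin{theorem}\label{thm:bisection}
Let $G$ be a graph with $m$ edges and maximum degree at most $d$. Then $G$ has a bisection with at most $4(d+1)(\sqrt m+1)$ non-internal vertices, and a bisection with at most $4(d+1)(\sqrt m+1)$ non-external vertices.
\end{theorem}

Since $m\le dn/2$, this also extends Theorem~\ref{thm:ACKK} from constant degree to all $d=o(n^{1/3})$. We deduce Theorem~\ref{thm:bisection} from a trade-off between the imbalance and the number of exceptions.

\begin{theorem}\label{thm:tradeoff}
Let $G$ be a graph with $m$ edges and maximum degree at most $d$, and let $k\ge1$ be an integer. Then $G$ has a colouring with imbalance at most $2k+2m/k$ and with at most $3k(d+1)$ non-internal vertices. The same holds with ``external'' in place of ``internal''.
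\end{theorem}

For example, fix $0<\delta<1/2$ and take $k=\lceil d/\delta\rceil$. For large $n$, both colour classes then have at least $(1/2-\delta)n$ vertices, and only $O(d^2/\delta)$ vertices are not internal. So the conclusion of the internal partition conjecture holds, with nearly equal parts, up to a number of exceptions that \emph{does not depend on $n$}.

This might suggest that a bounded number of exceptions is also enough for exact bisections. For the external problem that is false. In fact the whole trade-off in Theorem~\ref{thm:tradeoff} is essentially sharp.

\begin{theorem}\label{thm:lower}
For every $0<\eps<1/2$ there are $d\in\mathbb N$ and $c>0$ such that the following holds for all sufficiently large $n$ and all integers $1\le k\le n^{1/2-\eps}$. There is an $n$-vertex graph with maximum degree at most $d$ in which every colouring with at most $k$ non-external vertices has imbalance at least $cn/k^{1+\eps}$.

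In particular, there is an $n$-vertex graph with maximum degree at most $d$ in which every bisection has more than $n^{1/2-\eps}$ non-external vertices.
\end{theorem}

Thus $1/2$ is the smallest exponent $\gamma$ for which Theorem~\ref{thm:ACKK} remains true, for every $d$, with $O_d(n^\gamma)$ in place of $\eps n$.

\subsection{Further directions}

Our lower bound uses small gadgets that force two sets of vertices to have opposite colours. The internal problem has no such gadgets, since a constant colouring makes every vertex internal. We have not been able to decide whether the internal half of Theorem~\ref{thm:bisection} is sharp.

\begin{question}
Does every $n$-vertex graph of bounded degree have a bisection with only $n^{o(1)}$ non-internal vertices?
\end{question}

For the external problem with a fixed large $d$, our proofs place the optimal exponent between $1/2-O(1/\log d)$ and $1/2$, and we do not know its exact value. Finally, the bisections in~\cite{ACKK} are found by a linear-time randomised algorithm, whereas our proof of Theorem~\ref{thm:bisection} gives no efficient algorithm.

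\section{Outline of the paper and proofs}

\subsection{The upper bounds}

As in~\cite{ACKK}, we repeatedly recolour exceptional vertices and use the size of the cut as a potential. This allows at most $m$ recolourings in total. Divide the process into $k$ phases, each with more than $m/k$ rounds. Some phase has at most $m/k$ recolourings, so it contains a round in which nothing happens. If that phase begins at a nearly balanced colouring, and if the process only pauses when there are few exceptional vertices, then we are done.

In~\cite{ACKK}, balance comes from a concentration inequality, which limits the process to $O(\log n)$ rounds. We instead start from a family of colourings indexed by a $k$-dimensional sphere, with opposite colourings at antipodal points. The Borsuk--Ulam theorem then gives one point whose colouring is nearly balanced at the start of all $k$ phases.

For this to work, the family must stay close to continuous however long the process runs. We arrange that at most $k$ vertices change colour discontinuously at any point of the sphere. This is done by using the connectivity of independence complexes to choose compatible moves at nearby points. The argument is in the spirit of Lusternik--Schnirelmann theory, and of the impossibility proofs for asynchronous agreement in~\cite{FLP,HS}.

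\subsection{The lower bound}

We group vertices into \emph{sites} with values in $\{-1,0,1\}$, and sites into classes. Classes are joined by sparse random graphs, so most sites see almost exactly the average value of each neighbouring class. This way of computing with bundles of unreliable components goes back to von Neumann~\cite{vN}.

The main gadget is a \emph{pyramid}, a sequence of classes of geometrically increasing size. If it contains no exceptional vertex, then parity forces its smallest class to have value $\pm1$, and this forces its largest class to have average close to $\pm1$. (Parity arguments for vertices with a common neighbourhood also underlie the examples in~\cite{JMYY,SYIMS}.) Exceptional vertices can switch a pyramid off, so we use more than $k$ pyramids. They feed a tree of \emph{gates}, whose root has average close to $\pm1$ as long as at least one pyramid does. Pendant vertices cancel almost all of the imbalance outside the root. The gates have large fan-in but lose only a constant factor in size, which is what makes the exponent sharp.

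\subsection{Organisation}

Section~\ref{sec:upper} proves Theorems~\ref{thm:bisection} and~\ref{thm:tradeoff}. Section~\ref{sec:network} studies pyramids and gates as systems of inequalities. Section~\ref{sec:graph} realises them in a graph and proves Theorem~\ref{thm:lower}. From now on a colouring is a vector $x\in\{-1,1\}^{V(G)}$, so its imbalance is $|\sum_v x_v|$.

\section{Recolouring along a sphere}\label{sec:upper}

Let $G$, $m$, $d$ and $k$ be as in Theorem~\ref{thm:tradeoff}, and write $V=V(G)$ and $n=|V|$. We treat the two problems together. The \emph{cost} of a colouring is its number of bichromatic edges in the internal problem, and its number of monochromatic edges in the external problem. A vertex is \emph{unhappy} if changing its colour lowers the cost. The unhappy vertices are exactly the non-internal (respectively, non-external) ones. Note that $x$ and $-x$ have the same unhappy vertices, and that recolouring an independent set $J$ of unhappy vertices lowers the cost by at least $|J|$.

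\subsection{Topological preliminaries}

Let $\Sigma=\{p\in\R^{k+1}:\|p\|_1=1\}$. The Borsuk--Ulam theorem (see~\cite{Mat}) says that every odd continuous map $\Sigma\to\R^k$ has a zero. By a \emph{triangulation} we always mean an iterated barycentric subdivision of $\Sigma$. Each triangulation is symmetric under $p\mapsto-p$, and each of its simplices $\tau$ is disjoint from $-\tau$. Simplices are closed, and the \emph{star} $\st(\tau)$ is the union of all simplices containing $\tau$. A \emph{polyhedron} is a finite union of convex polytopes, and $\dim\emptyset=-\infty$.

A space is \emph{$(k-1)$-connected} if it is nonempty and every continuous map into it from the boundary of a simplex of dimension at most $k$ extends over that simplex. We use the following theorem of Meshulam~\cite{Mes}, which builds on work of Aharoni and Haxell~\cite{AH}. See Kahle~\cite{Kah} for this homotopy formulation.

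\begin{theorem}\label{thm:clique}
If every set of at most $2k$ vertices of a nonempty graph has a common neighbour, then the clique complex of that graph is $(k-1)$-connected.
\end{theorem}

For $U\subseteq V$, let $C(U)$ be the set of $y\in[0,1]^V$ with $\sum_v y_v\le1$ whose support is an independent subset of $U$. Let $I(U)$ be the part of $C(U)$ on which $\sum_v y_v=1$. The space $C(U)$ is star-shaped about $0$, so it is contractible. The space $I(U)$ is the clique complex of the complement of $G[U]$. The closed neighbourhoods of $2k$ vertices cover at most $2k(d+1)$ vertices, so Theorem~\ref{thm:clique} gives
\begin{equation}\label{eq:connected}
I(U)\text{ is $(k-1)$-connected whenever }|U|>2k(d+1).
\end{equation}

\subsection{One round of recolouring}

\begin{definition}
A \emph{tame family} is a map $F:\Sigma\to\{-1,1\}^V$, together with a polyhedron $Z_v\subseteq\Sigma$ for each $v\in V$ (the \emph{wall} of $v$), such that the following hold.
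\begin{enumerate}
\item[\textbf{T1}] $F(-p)=-F(p)$ for all $p\in\Sigma$.
\item[\textbf{T2}] For each $v$, the function $p\mapsto F(p)_v$ is locally constant on $\Sigma\setminus Z_v$.
\item[\textbf{T3}] $\dim\bigcap_{v\in S}Z_v\le k-|S|$ for every nonempty $S\subseteq V$.
\end{enumerate}
\end{definition}

Tame families exist. Choose vectors $a_v\in\R^{k+1}$ such that any $k+1$ or fewer of them are linearly independent, and let $Z_v=\{p\in\Sigma:\langle a_v,p\rangle=0\}$. Let $F(p)_v$ be the sign of $\langle a_v,p\rangle$ if $p\notin Z_v$, and the sign of the first nonzero coordinate of $p$ otherwise.

By \textbf{T3}, each point lies on at most $k$ walls. Walls are closed, so each point has a neighbourhood meeting at most $k$ walls. By compactness, every star in a sufficiently fine triangulation meets at most $k$ walls. Stars are connected, so in such a triangulation \textbf{T2} implies that
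\begin{equation}\label{eq:fine}
\text{for each simplex $\tau$, the colourings $F(p)$ with $p\in\st(\tau)$ agree outside a set of at most $k$ vertices.}
\end{equation}

\begin{lemma}\label{lem:round}
For every tame family $F$ there is a tame family $F'$ with the following property. For each $p\in\Sigma$, the colouring $F'(p)$ is obtained from $F(p)$ by recolouring an independent set of unhappy vertices, and this set is nonempty if $F(p)$ has more than $3k(d+1)$ unhappy vertices.
\end{lemma}

\begin{proof}
Call $p$ \emph{busy} if $F(p)$ has more than $3k(d+1)$ unhappy vertices. Fix a triangulation satisfying \eqref{eq:fine}.

\medskip\noindent\textit{Step 1: The available moves.}
For a simplex $\tau$, let $U(\tau)$ be the set of vertices that are unhappy in $F(p)$ for every $p\in\st(\tau)$. Call $\tau$ \emph{active} if $\st(\tau)$ contains a busy point. Whether a vertex is unhappy depends only on the colours in its closed neighbourhood. So by \eqref{eq:fine}, at most $k(d+1)$ vertices are unhappy at some but not all points of $\st(\tau)$. Hence $|U(\tau)|>2k(d+1)$ if $\tau$ is active.

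Let $Y(\tau)=I(U(\tau))$ if $\tau$ is active, and $Y(\tau)=C(U(\tau))$ otherwise. By \eqref{eq:connected}, every $Y(\tau)$ is $(k-1)$-connected. By \textbf{T1}, we have $Y(-\tau)=Y(\tau)$. If $\tau'$ is a face of $\tau$, then $\st(\tau')\supseteq\st(\tau)$. Thus $U(\tau')\subseteq U(\tau)$, and $\tau'$ is active whenever $\tau$ is. It follows that $Y(\tau')\subseteq Y(\tau)$.

\medskip\noindent\textit{Step 2: Choosing moves continuously.}
We construct a continuous map $g:\Sigma\to[0,1]^V$ with $g(-p)=g(p)$ and $g(\tau)\subseteq Y(\tau)$ for every simplex $\tau$. Treat the pairs $\{\tau,-\tau\}$ in order of increasing dimension. When we reach $\tau$, its boundary has already been mapped into $Y(\tau)$. Since $\dim\tau\le k$, this map extends over $\tau$, and we define $g$ on $-\tau$ by symmetry.

For every $p$, the support of $g(p)$ is an independent set of vertices that are unhappy in $F(p)$. If $p$ is busy, then every simplex containing $p$ is active, so $g(p)_v\ge1/n$ for some $v$.

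\medskip\noindent\textit{Step 3: Keeping the walls in general position.}
By interpolating linearly on a finer triangulation, choose even piecewise linear functions $g_v:\Sigma\to\R$ with $|g_v(p)-g(p)_v|<1/(3n)$ for all $p$ and $v$. Given numbers $\lambda_v\in(\frac1{3n},\frac2{3n})$, obtain $F'(p)$ from $F(p)$ by recolouring
\[
J(p)=\{v:g_v(p)>\lambda_v\}.
\]
This set lies in the support of $g(p)$, and it is nonempty if $p$ is busy. Since $J(-p)=J(p)$, the map $F'$ satisfies \textbf{T1}. It satisfies \textbf{T2} with the enlarged walls $Z_v\cup g_v^{-1}(\lambda_v)$.

To preserve \textbf{T3}, enlarge the walls one at a time. When it is the turn of $v$, consider a set $S\subseteq V\setminus\{v\}$, and let $Q$ be the intersection of the current walls of the vertices in $S$ (with $Q=\Sigma$ if $S=\emptyset$). Then $Q$ is a finite union of convex polytopes of dimension at most $k-|S|$, on each of which $g_v$ is affine. Choose $\lambda_v$ different from the value of $g_v$ on each of these polytopes where $g_v$ is constant. Then $\dim(Q\cap g_v^{-1}(\lambda_v))\le k-|S|-1$. Over all $S$, this excludes only finitely many values of $\lambda_v$, so a suitable choice exists.
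\end{proof}

\subsection{Finding a balanced trajectory}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $W=\lfloor m/k\rfloor+1$. Start with any tame family $F_0$, and apply Lemma~\ref{lem:round} repeatedly to obtain $F_1,\dots,F_{kW}$. For $0\le j<k$, define the odd function
\[
B_j(p)=\sum_{v\in V}F_{jW}(p)_v.
\]
Take a triangulation that satisfies \eqref{eq:fine} for all of these families. The values of $B_j$ on any one simplex differ by at most $2k$. Interpolating $(B_0,\dots,B_{k-1})$ linearly from the vertices of the triangulation gives an odd continuous map $\Sigma\to\R^k$. By the Borsuk--Ulam theorem, it vanishes at some point $p$. For each $j$, zero is then a convex combination of values taken by $B_j$ on a simplex containing $p$. Therefore $|B_j(p)|\le2k$ for all $j$.

Now follow the colourings $F_0(p),\dots,F_{kW}(p)$. The cost lies between $0$ and $m$, and in each round it drops by at least the number of vertices recoloured. So for some $0\le j<k$, there are at most $\lfloor m/k\rfloor$ recolourings in the $W$ rounds from $F_{jW}(p)$ to $F_{(j+1)W}(p)$. In particular, $F_{i+1}(p)=F_i(p)$ for some $jW\le i<(j+1)W$. By Lemma~\ref{lem:round}, the colouring $F_i(p)$ has at most $3k(d+1)$ unhappy vertices. It differs from $F_{jW}(p)$ on at most $m/k$ vertices, so its imbalance is at most $2k+2m/k$.
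\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bisection}]
We may assume $m\ge1$. Apply Theorem~\ref{thm:tradeoff} with $k=\lceil\sqrt m/2\rceil$, and recolour at most $k+m/k$ vertices of the larger class to obtain a bisection. Each recolouring creates at most $d+1$ unhappy vertices. The bisection therefore has at most $(d+1)(4k+m/k)\le4(d+1)(\sqrt m+1)$ unhappy vertices.
\end{proof}

\section{Pyramids and gates}\label{sec:network}

For the rest of the paper, fix an integer $b\ge2$ and let
\[
\eta=\frac1{100b},\qquad \delta=\frac{\eta^2}{72},\qquad D=\frac{10^5}{\delta^2}.
\]
Note that $D$ is an even integer depending only on $b$.

\begin{definition}
A \emph{network} is a finite tree in which every node $\alpha$ has a \emph{size} $N_\alpha\in\mathbb N$ and a \emph{threshold} $\theta_\alpha\in\{0,1/2\}$, and every ordered pair of adjacent nodes has a \emph{weight} $w_{\alpha\beta}>0$, with $N_\alpha w_{\alpha\beta}=N_\beta w_{\beta\alpha}$.

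A \emph{state} gives each node a value $t_\alpha\in[-1,1]$. The \emph{field} at $\alpha$ is $f_\alpha=\sum_{\beta\sim\alpha}w_{\alpha\beta}t_\beta$. The node $\alpha$ is \emph{null} if $|t_\alpha|\le\eta$, and \emph{full} if $|t_\alpha|\ge1-\eta$. It is \emph{obedient} if the following hold for both signs $\xi\in\{-1,1\}$.
\begin{enumerate}
\item[\textbf{N1}] If $\xi f_\alpha\ge\theta_\alpha+\eta$, then $\xi t_\alpha\ge1-\eta$.
\item[\textbf{N2}] If $\xi f_\alpha\ge-\theta_\alpha+\eta$, then $\xi t_\alpha\ge-\eta$.
\end{enumerate}
\end{definition}

We will use three immediate consequences for an obedient node $\alpha$. If it is not full, then $|f_\alpha|<\theta_\alpha+\eta$. If $t_\alpha>\eta$, then $f_\alpha>\theta_\alpha-\eta$. If $|f_\alpha|\le\theta_\alpha-\eta$, then it is null.

\subsection{The network}

We use two kinds of component.
\begin{itemize}
\item A \emph{pyramid of size $4^LD$} is a path with nodes $0,1,\dots,L$, sizes $N_i=4^iD$, and weights $w_{i,i-1}=1$ and $w_{i-1,i}=4$. Node $0$ is the \emph{seed} and has threshold $0$. All other nodes have threshold $1/2$. Node $L$ is the \emph{output}.
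\item A \emph{gate of size $N$} is a path with nodes $1,\dots,2b+1$, each of size $N$, and weights $w_{j,j+1}=w_{j+1,j}=c_j$, where $c_j=2-j/(2b)$. Node $2b+1$ is the \emph{output} and has threshold $1/2$. All other nodes have threshold $0$.
\end{itemize}

Let $h\ge1$ and $M\in\{4D,4^2D,4^3D,\dots\}$. To build the network $\mathcal N(h,M)$, take a complete $b$-ary tree of depth $h$. Put a gate of size $64^jM$ at each position of depth $j<h$, and a pyramid of size $64^hM$ at each of the $b^h$ positions of depth $h$. For every gate and every $1\le i\le b$, join its node $\alpha=2i$ to the output $\beta$ of its $i$-th child, with
\[
w_{\alpha\beta}=5,\qquad w_{\beta\alpha}=5/64.
\]
These $b$ outputs are the \emph{inputs} of the gate. The output of the gate at depth $0$ is the \emph{root}, and it has size $M$.

Every weight is at least $5/64$, and $\sum_\beta w_{\alpha\beta}\le9$ for every node $\alpha$. The total size is
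\begin{equation}\label{eq:size}
\sum_\alpha N_\alpha\le(2b+1)\sum_{j=0}^{h-1}(64b)^jM+\frac43(64b)^hM\le2(64b)^hM.
\end{equation}
Note also that a parent gate contributes at most $5/64<0.08$, in absolute value, to the field at the output of a child.

\subsection{Propagation to the root}

Fix a state of $\mathcal N(h,M)$.

\begin{lemma}\label{lem:pyramid}
Consider a pyramid in $\mathcal N(h,M)$.
\begin{enumerate}
\item[(A)] If its three largest nodes are obedient, then its output is null or full.
\item[(B)] If all its nodes are obedient and its seed has value $\pm1$, then its output is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $L\ge3$. For $1\le i\le L$, write $f_i=t_{i-1}+e_i$. Then $e_i=4t_{i+1}$ for $i<L$, and $|e_L|\le0.08$. We claim that
\begin{equation}\label{eq:claim}
\text{if $i\ge2$, $|e_i|\le0.08$, and nodes $i-2,i-1,i$ are obedient, then node $i$ is null or full.}
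\end{equation}
Suppose not. By symmetry we may assume $\eta<t_i<1-\eta$. Then $|f_i-1/2|<\eta$, so $0.4<t_{i-1}<0.6$. In particular, node $i-1$ is not full. Hence $t_{i-2}+4t_i=f_{i-1}<1/2+\eta$, which gives $t_{i-2}<1/2$. On the other hand, $f_{i-2}\ge4t_{i-1}-1>0.6$, so \textbf{N1} gives $t_{i-2}\ge1-\eta$. This contradiction proves \eqref{eq:claim}, and the case $i=L$ is (A).

For (B), suppose the output is not full, so that it is null. If a node $i\ge2$ is null and $|e_i|\le0.08$, then
\[
|t_{i-1}|<1/2+\eta+0.08\qquad\text{and}\qquad|e_{i-1}|\le4\eta\le0.08.
\]
So node $i-1$ is not full, and if $i-1\ge2$ then it is null by \eqref{eq:claim}. Working down from $i=L$, we find that node $2$ is null and node $1$ is not full. But $|f_1|=|t_0+4t_2|\ge1-4\eta$, which contradicts \textbf{N1}.
\end{proof}

\begin{lemma}\label{lem:gate}
Suppose that every node of a gate is obedient, and that each of its inputs is null or full. Then its output is null or full, and the output is full if some input is full.
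\end{lemma}

\begin{proof}
For $1\le j\le2b$ we have
\[
f_j=c_{j-1}t_{j-1}+c_jt_{j+1}+5y_j.
\]
Here $t_0=0$, while $y_j=0$ for odd $j$, and $y_j$ is the value of the input at node $j$ for even $j$. Recall that $2=c_0>c_1>\dots>c_{2b}=1$. If the input at node $j$ is full, then $|f_j|\ge5(1-\eta)-4\ge\eta$, so node $j$ is full.

Suppose first that one of the nodes $1,\dots,2b$ is full, and let $j$ be the last such node. If $j<2b$, then node $j+1$ is not full. Its input, if it has one, is therefore null. But then
\[
|f_{j+1}|\ge c_j(1-\eta)-c_{j+1}-5\eta\ge\frac1{2b}-7\eta\ge\eta,
\]
contradicting \textbf{N1}. So $j=2b$. It follows that $|f_{2b+1}|\ge1-\eta-0.08$, and the output is full.

Now suppose that none of the nodes $1,\dots,2b$ is full. Then no input is full. For odd $j<2b$ we have $|f_j|<\eta$ and $y_j=0$, so
\[
c_{j+1}|t_{j+1}|\le c_j|t_{j+1}|\le c_{j-1}|t_{j-1}|+\eta.
\]
Iterating gives $|t_{2b}|\le b\eta=0.01$. Hence $|f_{2b+1}|\le0.09$, and the output is null.
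\end{proof}

\begin{lemma}\label{lem:root}
Suppose that every node of size at least $M$ is obedient. Suppose also that in some pyramid every node is obedient and the seed has value $\pm1$. Then the root is full.
\end{lemma}

\begin{proof}
All gate nodes have size at least $M$, as do the three largest nodes of each pyramid. By Lemma~\ref{lem:pyramid}, the output of every pyramid is null or full, and at least one is full. Now apply Lemma~\ref{lem:gate} at depths $h-1,h-2,\dots,0$.
\end{proof}

\section{From networks to graphs}\label{sec:graph}

\subsection{Sparse graphs that compute averages}

The following is a standard discrepancy estimate.

\begin{lemma}\label{lem:sample}
Let $X$ and $Y$ be disjoint nonempty finite sets, and let $0<p\le1$. Suppose that $\mu=p|X||Y|$ is at least $2400(|X|+|Y|)/\delta^2$. Then there is a bipartite graph between $X$ and $Y$ in which every vertex of $X$ has degree at most $2p|Y|$, and
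\[
\sum_{u\in X}\Big|\sum_{v\in N(u)}z_v-p\sum_{v\in Y}z_v\Big|\le\delta\mu\qquad\text{for all }z\in[-1,1]^Y.
\]
The same graph has both properties with $X$ and $Y$ exchanged. If $p=1$, the complete bipartite graph can be used.
\end{lemma}

\begin{proof}
Let $\gamma=\delta/20$, and include each edge independently with probability $p$. For $X'\subseteq X$ and $Y'\subseteq Y$, the Chernoff bound shows that
\[
\big|e(X',Y')-p|X'||Y'|\big|\le\gamma\mu
\]
fails with probability at most $2\exp(-\gamma^2\mu/3)\le2\exp(-2(|X|+|Y|))$. By the union bound, some outcome satisfies all these inequalities.

Let $X'$ be the set of vertices of $X$ with degree greater than $2p|Y|$. Then $2p|X'||Y|\le e(X',Y)\le p|X'||Y|+\gamma\mu$, so $e(X',Y)\le2\gamma\mu$. Delete these edges, and do the same for $Y$. The degree bounds now hold, and the inequalities above hold with $5\gamma\mu$ in place of $\gamma\mu$.

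Consider the bilinear form $\sum_{u\in X,\,v\in Y}(\mathbf 1_{u\sim v}-p)y_uz_v$ on $[-1,1]^X\times[-1,1]^Y$. It attains its maximum at a pair of sign vectors. Splitting the sum into four parts according to the signs bounds this maximum by $20\gamma\mu=\delta\mu$. Maximising over $y$ alone, or over $z$ alone, gives the two required inequalities.
\end{proof}

\subsection{The construction}

Replace each node $\alpha$ of $\mathcal N(h,M)$ by a set $S_\alpha$ of $N_\alpha$ \emph{sites}. For each pair of adjacent nodes $\alpha,\beta$, join $S_\alpha$ to $S_\beta$ using Lemma~\ref{lem:sample} with
\[
p=Dw_{\alpha\beta}/N_\beta=Dw_{\beta\alpha}/N_\alpha.
\]
The lemma applies because $p\le1$ and $\mu=Dw_{\alpha\beta}N_\alpha=Dw_{\beta\alpha}N_\beta\ge\frac5{128}D(N_\alpha+N_\beta)$. Between a seed and its neighbour we have $p=1$, and there we use the complete bipartite graph. Call the resulting graph on sites $H$. Its maximum degree is at most $18D$.

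Now build a simple graph $G(h,M)$ as follows.
\begin{enumerate}
\item[\textbf{G1}] Each site $s$ has two vertices $a_s$ and $a'_s$, called its \emph{ports}. For each edge of $H$, add all four edges between the ports of its two ends.
\item[\textbf{G2}] If $s\in S_\alpha$ and $\theta_\alpha=1/2$, add a new copy of $K_{D,D}$ with sides $P_s$ and $P'_s$. Join $a_s$ to all of $P_s$, and $a'_s$ to all of $P'_s$.
\item[\textbf{G3}] If $s\in S_\alpha$ and $\alpha$ is neither a seed nor the root, attach a new leaf to each port of $s$.
\item[\textbf{G4}] For each seed $\alpha$, add one new vertex, its \emph{apex}, joined to all $2D$ ports in $S_\alpha$.
\end{enumerate}
The vertices created for $s$ in \textbf{G1}--\textbf{G3} \emph{belong} to $s$, and there are at most $2D+4$ of them. The graph $G(h,M)$ has maximum degree at most $37D+1$. By \eqref{eq:size}, it has at most $(4D+8)(64b)^hM$ vertices. (Seed sites have only two vertices each, so this count covers the apexes.)

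Fix signs $\sigma_\alpha\in\{-1,1\}$ that are opposite on adjacent nodes. This is possible because the network is a tree. Given a colouring $x$ of $G(h,M)$, define
\[
z_s=\sigma_\alpha\,\frac{x_{a_s}+x_{a'_s}}2\quad\text{for }s\in S_\alpha,\qquad\qquad t_\alpha=\frac1{N_\alpha}\sum_{s\in S_\alpha}z_s.
\]
In this way $x$ determines a state of the network. Call a site \emph{clean} if every vertex belonging to it is external, and \emph{dirty} otherwise.

If the colours in the neighbourhood of an external vertex have nonzero sum, then the colour of that vertex is opposite to the sign of the sum. In particular,
\begin{equation}\label{eq:twins}
\text{external vertices that have the same neighbourhood, of odd size, have the same colour.}
\end{equation}
Let $s$ be a clean site to which \textbf{G2} applies. Since $D+1$ is odd, \eqref{eq:twins} shows that $P_s$ and $P'_s$ are each monochromatic. Since $D\ge2$, their colours are opposite.

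\begin{lemma}\label{lem:obedient}
If at most $\eta N_\alpha/4$ sites in $S_\alpha$ are dirty, then $\alpha$ is obedient.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\sigma_\alpha=1$ and $\xi=1$. For $s\in S_\alpha$, let $\varphi_s=\sum_{s'\in N_H(s)}z_{s'}$. The colours of the ports of the sites adjacent to $s$ sum to $-2\varphi_s$. If $s$ is clean, then the colour sums over the neighbourhoods of its two ports are, in some order,
\[
-2\varphi_s+2\theta_\alpha D+\rho\qquad\text{and}\qquad-2\varphi_s-2\theta_\alpha D+\rho'.
\]
Here $|\rho|,|\rho'|\le1$ account for a possible leaf or apex. If $\varphi_s\ge\theta_\alpha D+1$, both sums are negative, so $z_s=1$. If $\varphi_s\ge-\theta_\alpha D+1$, the second sum is negative, so $z_s\ge0$.

By Lemma~\ref{lem:sample},
\[
\sum_{s\in S_\alpha}|\varphi_s-Df_\alpha|\le\delta\sum_{\beta\sim\alpha}Dw_{\alpha\beta}N_\alpha\le9\delta DN_\alpha.
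\]
So at most $18\delta N_\alpha/\eta=\eta N_\alpha/4$ sites have $|\varphi_s-Df_\alpha|>\eta D/2$. Hence all but at most $\eta N_\alpha/2$ sites in $S_\alpha$ are clean and satisfy $\varphi_s\ge Df_\alpha-\eta D/2$.

Note that $\eta D/2\ge1$. If $f_\alpha\ge\theta_\alpha+\eta$, then all these sites have $z_s=1$, so $t_\alpha\ge1-\eta$. If $f_\alpha\ge-\theta_\alpha+\eta$, then they all have $z_s\ge0$, so $t_\alpha\ge-\eta$.
\end{proof}

\subsection{Completing the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $b$ with $b^\eps\ge64$, and let $d=37D+1$. Let $h$ be minimal such that $r=b^h$ exceeds $k$. Then $h\ge1$ and $r\le bk$, and $(64b)^h\le r^{1+\eps}$. Let $M\in\{4D,4^2D,\dots\}$ be maximal subject to $(4D+8)(64b)^hM\le n$. For large $n$ such an $M$ exists, and
\[
M\ge\frac{cn}{k^{1+\eps}},\qquad\text{where }c=\frac1{4(4D+8)b^{1+\eps}}.
\]
Since $k\le n^{1/2-\eps}$, we have $M/k\ge cn^\eps$. Extend $G(h,M)$ to an $n$-vertex graph by adding disjoint edges and at most one isolated vertex. Consider any colouring of this graph with at most $k$ non-external vertices.

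\medskip\noindent\textit{Step 1: The root is full.}
There are at most $k\le\eta M/4$ dirty sites. By Lemma~\ref{lem:obedient}, every node of size at least $M$ is obedient. There are $r>k$ pyramids, so one of them has no dirty site, and all its nodes are obedient too. The ports in the seed of this pyramid all have the same neighbourhood, consisting of $8D$ ports and the apex. By \eqref{eq:twins} they have the same colour, so the seed has value $\pm1$. Lemma~\ref{lem:root} now shows that the root is full.

\medskip\noindent\textit{Step 2: The remaining vertices nearly cancel.}
By Step~1, the colours of the ports in the root have a sum of absolute value at least $2(1-\eta)M$. In a clean site, $P_s$ cancels $P'_s$ and each leaf cancels its port. So the only other contributions to $\sum_v x_v$ are the following, in absolute value:
\begin{itemize}
\item at most $(2D+4)k$ from dirty sites;
\item at most $(2D+1)r$ from the seeds and their apexes;
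\item at most $k+1$ from the added vertices, since both ends of a monochromatic isolated edge are non-external.
\end{itemize}
Together these are $O_\eps(k)=o(M)$. For large $n$, the imbalance is therefore at least $M\ge cn/k^{1+\eps}$.

Since $M>1$, the colouring is not a bisection. Taking $k=\lfloor n^{1/2-\eps}\rfloor$ gives the last assertion of the theorem.
\end{proof}

In this construction $d=O(b^4)$, and we may take $\eps=\log64/\log b$. This gives the exponent $1/2-O(1/\log d)$ mentioned in the introduction.

\begin{thebibliography}{99}

\bibitem{AH} R. Aharoni and P. Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory \textbf{35} (2000), 83--88.

\bibitem{ACKK} M. Anastos, O. Cooley, M. Kang and M. Kwan, \emph{Partitioning problems via random processes}, arXiv:2307.06453.

\bibitem{BL} A. Ban and N. Linial, \emph{Internal partitions of regular graphs}, J. Graph Theory \textbf{83} (2016), 5--18.

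\bibitem{BS} B. Bollob\'as and A. D. Scott, \emph{Problems and results on judicious partitions}, Random Structures Algorithms \textbf{21} (2002), 414--430.

\bibitem{DGZ} Y. Dandi, D. Gamarnik and L. Zdeborov\'a, \emph{Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality}, preprint (2023).

\bibitem{DeV} M. DeVos, \emph{Friendly partitions}, Open Problem Garden (2009).

\bibitem{FKNSS} A. Ferber, M. Kwan, B. Narayanan, A. Sah and M. Sawhney, \emph{Friendly bisections of random graphs}, arXiv:2105.13337.

\bibitem{FLP} M. J. Fischer, N. A. Lynch and M. S. Paterson, \emph{Impossibility of distributed consensus with one faulty process}, J. ACM \textbf{32} (1985), 374--382.

\bibitem{HS} M. Herlihy and N. Shavit, \emph{The topological structure of asynchronous computability}, J. ACM \textbf{46} (1999), 858--923.

\bibitem{JMYY} Y. Ji, J. Ma, J. Yan and X. Yu, \emph{On problems about judicious bipartitions of graphs}, J. Combin. Theory Ser. B \textbf{139} (2019), 230--250.

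\bibitem{Kah} M. Kahle, \emph{Topology of random clique complexes}, Discrete Math. \textbf{309} (2009), 1658--1671.

\bibitem{LZ} S. Lin and Q. Zeng, \emph{Internal partitions of $5$-regular and $8$-regular graphs}, arXiv:2610.19014.

\bibitem{MW} J. Ma and H. Wu, \emph{Bisections of graphs under degree constraints}, arXiv:2504.15096.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{Mes} R. Meshulam, \emph{The clique complex and hypergraph matching}, Combinatorica \textbf{21} (2001), 89--94.

\bibitem{MSS} D. Minzer, A. Sah and M. Sawhney, \emph{On perfectly friendly bisections of random graphs}, Ann. Probab. \textbf{52} (2024).

\bibitem{vN} J. von Neumann, \emph{Probabilistic logics and the synthesis of reliable organisms from unreliable components}, Automata Studies, Princeton University Press, 1956, 43--98.

\bibitem{SD} K. H. Shafique and R. D. Dutton, \emph{On satisfactory partitioning of graphs}, Congr. Numer. \textbf{154} (2002), 183--194.

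\bibitem{SYIMS} D. Shapko, E. Yurov, D. Iarochkin, A. Mamleev and A. Solganik, \emph{Regular graphs without internal partitions or external bisections}, arXiv:2612.27709.

\bibitem{Sti} M. Stiebitz, \emph{Decomposing graphs under degree constraints}, J. Graph Theory \textbf{23} (1996), 321--324.

\end{thebibliography}

\end{document}
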